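\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}[dfn]{Remark}
\newtheorem{ex}[dfn]{Example}
\theoremstyle{plain}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cond}[dfn]{Condition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),nosep}
\newcommand{\Sp}{\mathscr{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\slope}{|\partial^- f|}
\newcommand{\CMS}{\mathrm{CMS}}
\newcommand{\EVI}{\mathrm{EVI}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title{Optimal Lipschitz bounds for the transformation of $p$-gradient flows in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

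\begin{document}
\maketitle

\begin{abstract}
Shimoyama showed that the gradient flows with different exponents of a convex function on a metric space are time changes of one another. We prove that the resulting bijection is bi-Lipschitz for the uniform distance, and we compute its optimal Lipschitz constant, which depends only on the two exponents. For semi-convex functions we determine the exact range of exponents in which the bijection exists. When the function has an $\EVI_0$-flow, we prove that its $p$-gradient flow is Lipschitz in the initial point, uniformly in time, with constant $p/(2\sqrt{p-1})$. This constant is optimal already in the Euclidean plane.
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is to find out when $p$-gradient flows can be transformed into $p'$-gradient flows, and how much the transformation distorts the distance between two flows.

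On a Hilbert space, the $p$-gradient flow of a convex function $f$ solves the doubly nonlinear equation $\|u'\|^{p-2}u'\in-\partial f(u)$. Its metric counterpart is the $p$-curve of maximal slope \cite{AGS}. For $p=2$ the evolution variational inequality (EVI) provides uniqueness and contraction \cite{AGS,MS}.

Shimoyama \cite[Theorems 1.3 and 1.4]{Sh} constructed an invertible time change from $p$-curves to $p'$-curves for $(p_0,\lambda)$-convex functions, and used it to carry uniqueness from one exponent to the others. For $\lambda=0$ all exponents are allowed. For $\lambda<0$ the theorem requires $p_0\ge2$, $p,p'\le p_0$, and one of three conditions on the long-time behaviour of the curve. The result is qualitative: each curve has its own time change, an integral of a power of its slope, and nearby curves may have very different slopes. In particular the contraction property is not carried along. We complete the range of exponents and prove optimal quantitative versions of these results.

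Time changes of a single descent curve also appear in \cite[Proposition 2.16]{DIL}, \cite{Fl} and \cite[Section 4.1]{BDL}. Sturm \cite[Appendix 2]{St} proved a contraction estimate for two EVI-curves compared at equal values of $f$. We know of no earlier uniform Lipschitz estimate at equal times for $p\ne2$, even in Hilbert spaces.

\subsection*{Results}

Throughout, $(\Sp,d)$ is a complete metric space and $f\colon\Sp\to(-\infty,+\infty]$ is lower semicontinuous, with $D(f):=\{f<+\infty\}\neq\emptyset$. The conjugates of $p,p'\in(1,+\infty)$ are $q,q'$. The local slope is
\[
\slope(x):=\limsup_{y\to x}\frac{(f(x)-f(y))^+}{d(x,y)}\quad\text{on }D(f),
\]
and $+\infty$ elsewhere. For a curve $u$ we write $|u'|$ for the metric derivative and $g_u:=\slope\circ u$.

\begin{dfn}[Complete $p$-curves of maximal slope]
A curve $u\in AC_{loc}([0,a);\Sp)$ with $u(0)\in D(f)$ is a \emph{$p$-curve of maximal slope}, briefly a \emph{$p$-curve}, if $f\circ u$ is non-increasing and
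\begin{equation}\label{eq:cms}
(f\circ u)'\le-\tfrac1p|u'|^p-\tfrac1q g_u^q\quad\text{a.e.}
\end{equation}
It is \emph{complete} if $a=+\infty$ or $f(u(t))\to-\infty$ as $t\uparrow a$. We write $\CMS_p$ for the set of complete $p$-curves, and $\CMS_p(u_0)$ for those starting from $u_0$.
\end{dfn}

For $\lambda\le0$, the function $f$ is \emph{$(p_0,\lambda)$-convex} in the sense of \cite{Sh} if any $x_0,x_1$ are joined by a curve with $d(x_0,x_t)\le t\,d(x_0,x_1)$ and
\[
f(x_t)\le(1-t)f(x_0)+tf(x_1)+|\lambda|\,t(1-\psi(t))\,d^{p_0}(x_0,x_1),
\]
where $\psi\colon[0,1]\to[0,1]$ is fixed and $\psi(0+)=0$. We need only the following consequence, which holds with $\kappa=|\lambda|$ \cite[Proposition 2.12]{Sh}.

\begin{cond}\label{cond}
For some $p_0\in(1,+\infty)$ and $\kappa\ge0$, all distinct $x,y\in D(f)$ satisfy
\begin{equation}\label{eq:global}
f(x)-f(y)\le\slope(x)\,d(x,y)+\kappa\, d^{p_0}(x,y).
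\end{equation}
\end{cond}

We call $p\in(1,+\infty)$ \emph{admissible} if $\kappa=0$, or $p_0>2$, or $p\le p_0$.

\begin{thm}[Parameter transformation; the exact range]\label{thm:range}
Assume Condition~\ref{cond} and let $p,p'$ be admissible.
\begin{enumerate}
\item There is a bijection $\Lambda_{p\to p'}\colon\CMS_p\to\CMS_{p'}$, with inverse $\Lambda_{p'\to p}$, of the form $\Lambda_{p\to p'}u=u\circ\bm t_u$. The map $\bm t_u$ is continuous and non-decreasing with values in $[0,+\infty]$, and $\bm t_u(0)=0$. If it takes the value $+\infty$, then $u(+\infty):=\lim_{t\to+\infty}u(t)$ exists.
\item The curve $\Lambda_{p\to p'}u$ is defined on $[0,+\infty)$ if $f\circ u$ is bounded from below. It is defined on $[0,+\infty)$ for every $u$ if $\kappa=0$, or $p_0>2$, or $p'=p_0$.
\end{enumerate}
Conversely, if $p\neq p'$ are not both admissible for $(p_0,\kappa)$, then there is a $(p_0,-\kappa)$-convex function on $[0,1]$ for which one of $\CMS_p(0)$, $\CMS_{p'}(0)$ is a singleton and the other is uncountable.
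\end{thm}

Thus the hypothesis $p_0\ge2$ of \cite[Theorem 1.4]{Sh} can be removed. For $p_0>2$, so can the restriction $p,p'\le p_0$ and the three long-time conditions. The counterexamples in \cite[Examples 4.2 and 5.4]{Sh} both have $p_0=2$.

\begin{thm}[Optimal Lipschitz constant of the transformation]\label{thm:lip}
Assume Condition~\ref{cond} with $\kappa=0$. For all $p,p'\in(1,+\infty)$ and $u,v\in\CMS_p$,
\begin{equation}\label{eq:lip}
\sup_{t\ge0}d\big(\Lambda_{p\to p'}u(t),\Lambda_{p\to p'}v(t)\big)\le L_{p,p'}\,\sup_{t\ge0}d(u(t),v(t)),
\end{equation}
where
\[
L_{p,p'}:=1+\frac{2|q-q'|}{q}+\int_1^\infty\frac{|x^{q-q'}-1|}{x^q-1}\,dx<+\infty .
\]
For every pair $p,p'$ this constant is optimal, even among convex functions on Banach spaces.
\end{thm}

For instance, $L_{2,3/2}=2+\log2$. Theorem~\ref{thm:lip} makes the bijection of \cite[Theorem 1.3]{Sh} bi-Lipschitz with no additional hypothesis. The curves need not be unique or start from the same point.

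Our last result concerns the dependence on the initial point when $f$ has an $\EVI_\lambda$-flow (see Section~\ref{sec:evi}). Examples are the $\lambda$-convex functions on Hilbert spaces and complete $\mathrm{CAT}(0)$ spaces, and the functionals on the $2$-Wasserstein space which are $\lambda$-convex along generalized geodesics; see \cite[Section 3.4]{MS}.

\begin{thm}[Optimal stability of $p$-gradient flows]\label{thm:stab}
Suppose that $f$ has an $\EVI_\lambda$-flow. Let $u,v$ be $p$-curves on $[0,a)$, let $t\in[0,a)$, and put
\[
K_p:=\frac{p}{2\sqrt{p-1}} .
\]
\begin{enumerate}
\item If $\lambda=0$ and $p\in(1,+\infty)$, then $d(u(t),v(t))\le K_p\,d(u(0),v(0))$.
\item If $\lambda<0$ and $p\in(1,2]$, then the integral below is finite and
\[
d(u(t),v(t))\le K_p\exp\Big(q|\lambda|\int_0^t\max\{g_u,g_v\}^{q-2}\,dr\Big)\,d(u(0),v(0)).
\]
\end{enumerate}
In both statements $K_p$ is optimal for every $p$, even among piecewise affine convex functions on the Euclidean plane.
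\end{thm}

This strengthens the uniqueness obtained in \cite[Section 5.1]{Sh} to Lipschitz dependence in these ranges. Since $K_p>1$ for $p\ne2$, it also shows that $2$ is the only exponent for which the flow is always a contraction. For $\lambda<0$ and $p>2$ even uniqueness can fail \cite[Example 5.4]{Sh}. We do not determine the best coefficient in the exponential in (ii); it lies between $q-1$ and $q$ (Remark~\ref{rem:rate}).

\subsection*{Plan of proofs}

The time change is the one of \cite{Sh}, namely the inverse of $t\mapsto\int_0^tg_u^{q-q'}$. Three further ingredients are used.
\begin{enumerate}
\item (Lemma~\ref{lem:growth}) For $p_0>2$ the slope is non-increasing along every $p$-curve, as in the convex case.
\item (Lemma~\ref{lem:clock}) The difference of two such integrals is controlled by the energy gap $f\circ u-f\circ v$, through a monotone quantity built from divided differences.
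\item (Proposition~\ref{prop:key}) For Theorem~\ref{thm:stab} we run the two curves so that the values of $\slope^2-2\lambda f$ agree, which for $\lambda=0$ means at equal slopes. Along this coupling, the distance and the time lag combine into a Lyapunov function.
\end{enumerate}
Optimality is proved in Examples~\ref{ex:range}, \ref{ex:ladder} and~\ref{ex:plane}.

\section{Preliminaries}

\subsection{Local slope and energy identity}

The next proposition is standard; compare \cite[Corollary 2.4.10]{AGS} and \cite[Proposition 2.6]{Sh}.

\begin{prop}\label{prop:energy}
Under Condition~\ref{cond}, $\slope$ is lower semicontinuous. For every $p$-curve $u$, the function $f\circ u$ is locally absolutely continuous on $[0,a)$ and
\begin{equation}\label{eq:energy}
|u'|=g_u^{q-1},\qquad (f\circ u)'=-g_u^q=-|u'|^p\quad\text{a.e.}
\end{equation}
In particular, for $s\le t$,
\begin{equation}\label{eq:holder}
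d^p(u(s),u(t))\le(t-s)^{p-1}\big(f(u(s))-f(u(t))\big).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:global},
\[
\slope(x)=\sup_{y\in D(f)\setminus\{x\}}\Big(\frac{f(x)-f(y)}{d(x,y)}-\kappa d^{p_0-1}(x,y)\Big)^+,
\]
which is lower semicontinuous. By \eqref{eq:cms}, $|u'|\in L^p_{loc}$ and $g_u\in L^q_{loc}$. The global slope of the restriction of $f$ to the compact set $u([0,t])$ is at most $\slope$ plus a constant, and it is a strong upper gradient \cite[Theorem 1.2.5]{AGS}. Hence $f\circ u$ is absolutely continuous on $[0,t]$. The definition of the slope gives $-(f\circ u)'\le g_u|u'|$ a.e., so \eqref{eq:cms} forces equality in Young's inequality. This proves \eqref{eq:energy}, and H\"older's inequality gives \eqref{eq:holder}.
\end{proof}

\subsection{EVI-flows}\label{sec:evi}

A continuous curve $w\colon[0,+\infty)\to D(f)$ is an \emph{$\EVI_\lambda$-curve} if
\[
\frac12\frac{d^+}{dt}d^2(w(t),y)+\frac\lambda2d^2(w(t),y)\le f(y)-f(w(t))\quad\text{for all }t>0,\ y\in D(f),
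\]
where $d^+/dt$ is the upper right Dini derivative. We say that $f$ \emph{has an $\EVI_\lambda$-flow} if such a curve starts from every point of $D(f)$. This property persists when $\lambda$ is decreased.

\begin{thm}[{\cite[Theorems 3.5 and 4.2]{MS}}]\label{thm:MS}
Suppose that $f$ has an $\EVI_\lambda$-flow. Every $\EVI_\lambda$-curve $w$ is a $2$-curve, with $(f\circ w)'=-|w'|^2$ a.e. Every $2$-curve is the restriction of an $\EVI_\lambda$-curve.
\end{thm}

We also recall the following known consequence, with its short proof.

\begin{lem}\label{lem:evicond}
If $f$ has an $\EVI_\lambda$-flow with $\lambda\le0$, then Condition~\ref{cond} holds with $p_0=2$ and $\kappa=|\lambda|/2$.
\end{lem}

\begin{proof}
Let $\slope(x)<+\infty$, let $w$ be the $\EVI_\lambda$-curve from $x$, and put $\delta(t):=d(w(t),x)$. As $t\downarrow0$,
\[
\delta(t)^2\le t\big(f(x)-f(w(t))\big)\le t\big(\slope(x)+o(1)\big)\delta(t),
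\]
so $\limsup\delta(t)/t\le\slope(x)$. Integrate the EVI over $(0,t)$, divide by $t$ and let $t\downarrow0$. This gives $-\slope(x)d(x,y)+\frac\lambda2d^2(x,y)\le f(y)-f(x)$.
\end{proof}

\section{The local slope along \texorpdfstring{$p$}{p}-curves of maximal slope}

Condition~\ref{cond} is assumed in this section and the next. The first lemma sharpens \cite[Lemmas 3.5 and 3.6]{Sh} and puts no restriction on $p$.

\begin{lem}[Growth of the slope]\label{lem:growth}
Let $u$ be a $p$-curve. If $\kappa=0$ or $p_0>2$, then $g_u$ is non-increasing. If $p_0=2$, then
\begin{equation}\label{eq:growth}
g_u(t)\le g_u(s)+2\kappa\int_s^tg_u^{q-1}\,dr\quad\text{for all }s\le t.
\end{equation}
In these cases $g_u(t)<+\infty$ for every $t>0$.
\end{lem}

\begin{proof}
Write $u=\gamma\circ\ell$, where $\ell(t):=\int_0^t|u'|$ and $\gamma$ is $1$-Lipschitz. The function $k:=\slope\circ\gamma$ is lower semicontinuous. By \eqref{eq:energy}, a change of variables and \eqref{eq:global},
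\[
\frac1r\int_x^{x+r}k=\frac{f(\gamma(x))-f(\gamma(x+r))}{r}\le k(x)+\kappa r^{p_0-1}.
\]
Let $c>0$ in the first case and $c>2\kappa$ in the second, and put $k_c(x):=k(x)-cx$. If $k(x)<+\infty$ and $r>0$ is small, then
\[
\frac1r\int_x^{x+r}k_c\le k_c(x)+\kappa r^{p_0-1}-\frac{cr}2<k_c(x).
\]
So the minimum of $k_c$ on a nondegenerate compact interval, which exists and is finite, is attained only at the right endpoint. Hence $k_c$ is non-increasing, and we let $c\downarrow0$ or $c\downarrow2\kappa$, respectively. The last claim follows because $g_u$ is finite a.e.
\end{proof}

For a $p$-curve $u$ on $[0,a)$, let $T_u$ be the first zero of $g_u$, with $T_u:=a$ if there is none. By lower semicontinuity, $g_u$ is bounded away from zero on compact subsets of $[0,T_u)$.

\begin{lem}[Stopping at critical points]\label{lem:stop}
If $p$ is admissible, then every $p$-curve $u$ is constant on $[T_u,a)$.
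\end{lem}

\begin{proof}
If $\kappa=0$ or $p_0>2$, use Lemma~\ref{lem:growth}. For $p\le p_0$ we follow \cite[Proposition 3.1]{Sh}. If $g_u(s)=0$, then by \eqref{eq:holder} and \eqref{eq:global} the distance $\delta:=d(u(s),u(t))$ satisfies $\delta^p\le\kappa(t-s)^{p-1}\delta^{p_0}$. This forces $\delta=0$ for $t>s$ close to $s$. Hence the maximal interval starting at $T_u$ on which $u$ is constant cannot end before $a$.
\end{proof}

\section{Proofs of the transformation theorems}

We put $\beta:=q-q'$. The following time change is that of \cite[Lemma 4.1]{Sh}. It needs no upper bound on the slope.

\begin{lem}[Time change up to the first critical point]\label{lem:change}
Let $p,p'\in(1,+\infty)$ and let $u$ be a $p$-curve with $T_u>0$. Then $\bm s_u(t):=\int_0^tg_u^\beta\,dr$ is a homeomorphism of $[0,T_u)$ onto an interval $[0,S_u)$. If $\bm t_u$ is its inverse, then $w:=u\circ\bm t_u$ is a $p'$-curve and $\bm t_u(s)=\int_0^sg_w^{-\beta}\,dr$.
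\end{lem}

\begin{proof}
On a compact subset of $[0,T_u)$ we have $g_u\ge c>0$, and so $0<g_u^\beta\le c^{-q'}g_u^q$ a.e. Thus $\bm s_u$ is locally absolutely continuous with a.e.\ positive derivative. Its inverse is therefore locally absolutely continuous, with $\bm t_u'=g_w^{-\beta}$ a.e., and both maps preserve null sets. So $w\in AC_{loc}$, and the chain rule and \eqref{eq:energy} give $|w'|=g_w^{q'-1}$ and $(f\circ w)'=-g_w^{q'}$ a.e.
\end{proof}

\subsection{The range of exponents}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
(i) Let $u\in\CMS_p$. If $T_u=0$, then $u$ is constant and we set $\bm t_u\equiv0$ on $[0,+\infty)$. Otherwise let $w$ be as in Lemma~\ref{lem:change}. If $f\circ u$ is unbounded from below, then $T_u=a$ by Lemma~\ref{lem:stop}, and $w$ is complete. It is also complete if $S_u=+\infty$.

In the remaining case $f\circ u$ is bounded from below, $a=+\infty$ and $S_u<+\infty$. Then $|w'|\in L^{p'}(0,S_u)$ by \eqref{eq:energy}, so $w$ is absolutely continuous on $[0,S_u)$ and has a limit $x$ at $S_u$. We claim that $\slope(x)=0$. If $T_u<+\infty$, this holds because $x=u(T_u)$. If $T_u=+\infty$, it follows from $g_u\in L^q(0,+\infty)$ and the lower semicontinuity of the slope. Put $\bm t_u:=T_u$ on $[S_u,+\infty)$, that is, continue $w$ by the constant $x$. Since $f$ is lower semicontinuous, $f\circ w$ remains non-increasing, and $w$ becomes a $p'$-curve on $[0,+\infty)$.

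This defines $w=\Lambda_{p\to p'}u$. We have $T_w=S_u$, and Lemma~\ref{lem:change} shows that $\Lambda_{p'\to p}w=u$ on $[0,T_u)$. If $f\circ u$ is unbounded from below or $T_u=+\infty$, this interval is the domain of both curves. Otherwise both curves are continuous on $[0,+\infty)$ and constant after $T_u$. Hence $\Lambda_{p'\to p}w=u$. Exchanging $p$ and $p'$ completes the proof of (i).

(ii) The first claim is part of the construction. For the second, let $w$ be a $p'$-curve on $[0,S)$ with $S<+\infty$. We show that $f\circ w$ is bounded from below, so that $w$ is not complete. If $\kappa=0$ or $p_0>2$, this follows from Lemma~\ref{lem:growth} and \eqref{eq:energy}. If $p'=p_0$, choose $s<S$ with $g_w(s)<+\infty$ and $\kappa(S-s)^{p_0-1}\le\frac12$. By \eqref{eq:global} and \eqref{eq:holder}, $e(t):=f(w(s))-f(w(t))$ satisfies $e\le Ce^{1/p_0}+e/2$ on $[s,S)$. Hence $e$ is bounded.

The converse is the next example.
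\end{proof}

\begin{ex}\label{ex:range}
Suppose that $p'<p$ are not both admissible. Then $\kappa>0$, $p_0\le2$ and $r:=\max\{p',p_0\}<p$. Let $f(x):=-cx^r$ on $[0,1]$. The derivative $f'$ is H\"older continuous with exponent $p_0-1$. So, by the mean value theorem, $f$ is $(p_0,-\kappa)$-convex with $\psi(t)=t$ if $c>0$ is small.

A $p'$-curve from $0$ satisfies $u(t)^{p'}\le c\,t^{p'-1}u(t)^r$, and is constant as in Lemma~\ref{lem:stop}. On the other hand, since $r<p$, the equation $u'=(cr\,u^{r-1})^{1/(p-1)}$ has a solution leaving $0$ at any prescribed time. Stopped at the point $1$, where the slope vanishes, these solutions are distinct elements of $\CMS_p(0)$.
\end{ex}

\subsection{The optimal Lipschitz constant}

Let $\kappa=0$ and $p\neq p'$. Since $\beta<q$, the function $X\mapsto\sgn(\beta)X^{\beta/q}$ is increasing and concave on $(0,+\infty)$. Therefore its divided difference
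\[
m(x,z):=\sgn(\beta)\frac{x^\beta-z^\beta}{x^q-z^q},\qquad m(z,z):=\frac{|\beta|}{q}z^{-q'},
\]
is positive, continuous and non-increasing in each of $x,z>0$. It is homogeneous of degree $-q'$. For $y\in\R$ and $z>0$ put
\[
\mu(y,z):=m(\max\{y,z\},z),\qquad \Phi(y,z):=\int_y^\infty\mu(x,z)\,dx .
\]
The integral converges, because $m(x,z)=O(x^{-\min\{q,q'\}})$ as $x\to+\infty$. The function $\Phi$ is positive and non-increasing in each variable, and
\begin{equation}\label{eq:Phi}
\Phi(-z,z)=(L_{p,p'}-1)\,z^{1-q'}.
\end{equation}
Moreover,
\begin{equation}\label{eq:tangent}
\sgn(\beta)(x^\beta-z^\beta)\le\mu(y,z)(x^q-z^q)\quad\text{whenever }x,z>0\text{ and }y\le x.
\end{equation}
Indeed, for $y\le z$ this says that a concave function lies below its tangent, and for $z<y\le x$ it says that $m(x,z)\le m(y,z)$.

\begin{lem}[Comparison of time changes]\label{lem:clock}
Let $\eps>0$ and let $u,v\in\CMS_p$ satisfy $d(u(t),v(t))\le\eps$ for all $t$. Let $0<r<T_u$, and let $z\colon(0,r]\to(0,+\infty)$ be non-increasing, with $z\ge g_v$ and $z^\beta$ integrable. Then
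\[
\sgn(\beta)\int_0^r(g_u^\beta-z^\beta)\,dt\le(L_{p,p'}-1)\,\eps\, z(r)^{1-q'}.
\]
\end{lem}

\begin{proof}
The function $y:=(f\circ u-f\circ v)/\eps$ is absolutely continuous on $[0,r]$. We have $\eps y'=g_v^q-g_u^q$ by \eqref{eq:energy}, and $-g_v\le y\le g_u$ by \eqref{eq:global}. Thus \eqref{eq:tangent} gives, a.e.,
\[
\sgn(\beta)(g_u^\beta-z^\beta)\le\mu(y,z)(g_u^q-z^q)\le-\eps\,\mu(y,z)\,y' .
\]
Let $t_j:=jr/n$ and $z_n:=z(t_j)$ on $(t_{j-1},t_j]$. Since $\Phi>0$, and $\Phi(\cdot,z(t_j))\ge\Phi(\cdot,z(t_{j-1}))$ for $j\ge2$,
\[
-\int_0^r\mu(y,z_n)y'\,dt=\sum_{j=1}^n\big[\Phi(y(t_j),z(t_j))-\Phi(y(t_{j-1}),z(t_j))\big]\le\Phi(y(r),z(r)).
\]
We have $z_n\to z$ a.e.\ and $0<\mu(y,z_n)\le m(z(r),z(r))$, so dominated convergence allows us to replace $z_n$ by $z$. Finally $y(r)\ge-z(r)$, and \eqref{eq:Phi} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
We may assume that $p\ne p'$ and that $\eps:=\sup_td(u(t),v(t))$ is positive and finite. Write $L:=L_{p,p'}$. Fix $\sigma>0$ and put $t_1:=\bm t_u(\sigma)$ and $t_2:=\bm t_v(\sigma)$. By symmetry let $t_1\le t_2$. We must prove that $d(u(t_1),v(t_2))\le L\eps$.

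If $t_1=t_2$ or $t_1=T_u$, then $u(t_1)=u(t_2)$ and the distance is at most $\eps$. Otherwise $0<t_1<\min\{T_u,t_2\}$. By continuity it suffices to bound $d(u(t_1),v(t))$ for $t\in(t_1,t_2)$. For such $t$ we have $t<T_v$ and
\begin{equation}\label{eq:sigma}
\int_0^tg_v^\beta\le\sigma=\int_0^{t_1}g_u^\beta .
\end{equation}
Recall that $g_u$ and $g_v$ are non-increasing, and note that $q-1=\beta+q'-1$.

\emph{(A) The case $\beta>0$.} Use \eqref{eq:sigma}, and then Lemma~\ref{lem:clock} with $r=t_1$ and $z=g_v$:
\[
d(v(t_1),v(t))\le g_v(t_1)^{q'-1}\int_{t_1}^tg_v^\beta\le g_v(t_1)^{q'-1}\int_0^{t_1}(g_u^\beta-g_v^\beta)\le(L-1)\eps .
\]
Adding $d(u(t_1),v(t_1))\le\eps$ gives the claim.

\emph{(B) The case $\beta<0$.} Let $\rho:=g_u(t_1)$. Apply Lemma~\ref{lem:clock} with $u$ and $v$ exchanged, $r=t$ and $z=\max\{g_u,\rho\}$. Together with \eqref{eq:sigma} this gives
\[
(t-t_1)\rho^\beta\le\int_0^t(z^\beta-g_v^\beta)\le(L-1)\eps\rho^{1-q'}.
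\]
Hence $d(u(t_1),u(t))\le(t-t_1)\rho^{q-1}\le(L-1)\eps$. Adding $d(u(t),v(t))\le\eps$ gives the claim.

Optimality is shown in the next example.
\end{proof}

\begin{ex}[Optimality of $L_{p,p'}$]\label{ex:ladder}
Fix $\delta>0$ and $M>1+\delta$. Let $y$ solve
\[
y'=1-k^q,\qquad k:=\max\{y,1+\delta\},\qquad y(0)=M,
\]
up to the finite time $T$ at which $y=-1$. For $t\ge T$ put $y:=-1$ and $k:=1$. Then $k$ is non-increasing, $k\ge1$, and $-1\le y\le k$.

Let $X=\{A_t\}_{t\ge0}\sqcup\{B_t\}_{t\ge0}$ consist of two half-lines with length elements $dt$ and $k^{q-1}dt$. Allow a jump between $A_t$ and $B_t$ at cost $1$. The shortest-path distance is
\begin{gather*}
d(A_t,A_s)=|t-s|,\qquad d(A_t,B_s)=1+|t-s|,\\
d(B_t,B_s)=\min\Big\{\Big|\int_t^sk^{q-1}\Big|,\ 2+|t-s|\Big\}.
\end{gather*}
Put $f_0(A_t):=-t$, $f_0(B_t):=y(t)-t$, $G(A_t):=1$ and $G(B_t):=k(t)$. We claim that
\begin{equation}\label{eq:ladder}
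f_0(x)-f_0(x')\le G(x)\,d(x,x')\quad\text{for all }x,x'\in X.
\end{equation}
If one of the two points lies on the first half-line, this follows from $-1\le y\le k$ and $k\ge1$. For $x=B_t$ and $x'=B_s$ only $s>t$ matters. The left side then equals $\int_t^sk^q\le k(t)\int_t^sk^{q-1}$, and it also equals $y(t)-y(s)+s-t\le k(t)(2+s-t)$. This proves \eqref{eq:ladder}.

Let $\iota(x):=d(x,\cdot)-d(A_0,\cdot)$ be the isometric Kuratowski embedding of $X$ in $\ell^\infty(X)$, and define
\[
f(\zeta):=\sup_{x\in X}\big\{f_0(x)-G(x)\big(\zeta(x)+d(A_0,x)\big)\big\},\qquad\zeta\in\ell^\infty(X).
\]
This function is convex and lower semicontinuous, and $f\circ\iota=f_0$ by \eqref{eq:ladder}. The affine function indexed by $x$ is $G(x)$-Lipschitz and touches $f$ from below at $\iota(x)$, so $\slope(\iota(x))\le G(x)$. It follows that $u(t):=\iota(A_t)$ and $v(t):=\iota(B_t)$ satisfy \eqref{eq:cms}. By \eqref{eq:energy}, $g_u=1$ and $g_v=k$ a.e.

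These two $p$-curves are at distance $1$ at all times. We have $\Lambda_{p\to p'}u=u$, and $\Lambda_{p\to p'}v(t+J)=v(t)$ for $t\ge T$, where
\[
J:=\int_0^T(k^\beta-1)\,dt=\int_{-1}^M\frac{\max\{x,1+\delta\}^\beta-1}{\max\{x,1+\delta\}^q-1}\,dx .
\]
So the transformed curves are eventually at distance $1+|J|$. This tends to $L_{p,p'}$ as $\delta\downarrow0$ and $M\to+\infty$.
\end{ex}

\section{Stability of \texorpdfstring{$p$}{p}-curves of maximal slope when an EVI-flow exists}

Suppose that $f$ has an $\EVI_\lambda$-flow with $\lambda\le0$. By Lemma~\ref{lem:evicond}, the previous sections apply with $p_0=2$ and $\kappa=|\lambda|/2$. We put $b:=q-1$, so that $K_p^2=(1+b)^2/(4b)\ge1$.

Let $u$ be a $p$-curve. By Lemma~\ref{lem:change} with $p'=2$ and Theorem~\ref{thm:MS}, on $[0,T_u)$ it is a time change of an $\EVI_\lambda$-curve. Integrating the EVI, we obtain for $0\le s\le t<T_u$ and $x\in D(f)$
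\begin{equation}\label{eq:pevi}
d^2(u(t),x)-d^2(u(s),x)\le\int_s^t\big\{2f(x)-2f(u)+|\lambda|\,d^2(u,x)\big\}\,g_u^{b-1}\,dr .
\end{equation}

The constant $K_p$ enters through an elementary inequality.

\begin{lem}\label{lem:elem}
For $k\in[0,1]$ and $x,y\in\R$ we have $(x-ky)(k^bx-y)\le K_p^2(x-y)^2$.
\end{lem}

\begin{proof}
We may assume $k<1$. The numbers $A:=x-ky$ and $B:=k^bx-y$ satisfy $(1-k^b)A+(1-k)B=(1-k^{b+1})(x-y)$. Hence
\[
4(1-k)(1-k^b)AB\le(1-k^{b+1})^2(x-y)^2 .
\]
The integral $\int_k^1r^b\,dr=(1-k^{b+1})/(b+1)$ is at most $1-k$ and at most $(1-k^b)/b$. Therefore $(1-k^{b+1})^2\le4K_p^2(1-k)(1-k^b)$.
\end{proof}

\begin{prop}[Stability before the first critical point]\label{prop:key}
Let $\lambda<0$ and $p\in(1,+\infty)$. Let $u,v$ be $p$-curves with $g_u(0),g_v(0)<+\infty$, and let $0<T<\min\{T_u,T_v\}$. Put $N:=\max\{g_u^{b-1},g_v^{b-1}\}$ and $c:=\max\{1,b\}$. Then $N$ is bounded on $[0,T]$, and
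\[
d(u(T),v(T))\le K_p\exp\Big((1+c)|\lambda|\int_0^TN\,dr\Big)\,d(u(0),v(0)).
\]
\end{prop}

\begin{proof}
Replacing $f$ by $f/|\lambda|$ and each curve $u(t)$ by $u(|\lambda|^{-b}t)$, we may assume that $\lambda=-1$. Then \eqref{eq:growth} reads
\begin{equation}\label{eq:growth1}
g_u(t)\le g_u(s)+\int_s^tg_u^b\qquad(s\le t).
\end{equation}
By this and lower semicontinuity, on $[0,T]$ the function $g_u$ is right continuous, has bounded variation, and lies between two positive constants. The same holds for $g_v$.

\medskip
\emph{Step 1: the coupling.} The function $R_u:=g_u^2+2f\circ u$ is non-increasing on $[0,T]$. Indeed, \eqref{eq:growth1} gives $g_u(t)^2-g_u(s)^2\le(g_u(t)+g_u(s))\int_s^tg_u^b$. Summing over finer and finer partitions, we get
\[
g_u(t)^2-g_u(s)^2\le2\int_s^tg_u^{b+1}=2f(u(s))-2f(u(t)).
\]
For $R\in\R$, let $I_u(R)$ be the nonempty compact interval of those $t\in[0,T]$ for which $R_u\ge R$ on $[0,t)$ and $R_u\le R$ on $(t,T]$. Define $R_v$ and $I_v(R)$ in the same way.

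The set-valued map $R\mapsto I_u(R)+I_v(R)-R$ is a strictly decreasing function with its jumps filled in. So each $\theta\in\R$ belongs to its value at exactly one point $R=R(\theta)$. Let $(t,s)=(t(\theta),s(\theta))$ be the point on the increasing diagonal of the rectangle $I_u(R)\times I_v(R)$ with $t+s-R=\theta$. The functions $t$, $s$ and $-R$ are non-decreasing and their sum is $\theta$, so they are $1$-Lipschitz. A dot denotes $d/d\theta$, and $\varrho:=-\dot R/2\ge0$.

As long as the radicands are non-negative, put
\begin{gather*}
g:=\sqrt{R-2f(u(t))},\qquad h:=\sqrt{R-2f(v(s))},\\
D:=d^2(u(t),v(s)),\qquad W:=D-(g-h)^2.
\end{gather*}
If $t<T$, then $g$ is defined and $g\ge g_u(t)>0$, by right continuity. If $t>0$, then $g\le g_u(t-)$. Hence $g=g_u(t)$ whenever $t\in(0,T)$ is a continuity point of $g_u$. Since $\dot t=0$ a.e.\ on the preimage of a countable set, we have $g=g_u(t)$ a.e.\ on $\{\dot t>0\}$. The same statements hold for $h$, $s$ and $g_v$.

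If $t<T$, then \eqref{eq:global} gives $h^2-g^2=2f(u(t))-2f(v(s))\le2g\sqrt D+D$. Together with the symmetric statement, this shows
\begin{equation}\label{eq:sides}
t<T\ \Rightarrow\ h-g\le\sqrt D,\qquad\qquad s<T\ \Rightarrow\ g-h\le\sqrt D .
\end{equation}
Fix $\theta_0$ with $t(\theta_0)=s(\theta_0)=0$, and let $\theta_1$ be the first parameter with $t=s=T$. Let $\theta_*$ be the supremum of those $\theta\le\theta_1$ such that, on $[\theta_0,\theta]$, both radicands are positive and $W\ge0$. By \eqref{eq:sides}, $\theta_*>\theta_0$.

The following relations hold a.e.\ on $(\theta_0,\theta_*)$. By \eqref{eq:energy},
\begin{equation}\label{eq:gdot}
\dot g=g^b\dot t-\varrho/g,\qquad\dot h=h^b\dot s-\varrho/h .
\end{equation}
Estimate an increment of the Lipschitz function $D$ by applying \eqref{eq:pevi} first to $u$ and then to $v$. The expressions in braces are continuous, so
\[
\dot D\le(g^2-h^2+D)\,g^{b-1}\dot t+(h^2-g^2+D)\,h^{b-1}\dot s .
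\]
Subtracting the derivative of $(g-h)^2$, we find
\begin{equation}\label{eq:Wdot}
\dot W\le\big(g^{b-1}\dot t+h^{b-1}\dot s\big)W-\frac{2\varrho}{gh}(g-h)^2 .
\end{equation}

\medskip
\emph{Step 2: the Lyapunov function.} For $r,x\ge0$, let $\phi_r(x)\in[0,x]$ be the value at time $r$ of the solution of $\phi'=-\phi^b$ which starts from $x$ and is stopped if it reaches $0$. Explicitly, for $x>0$,
\[
\phi_r(x)=\big((x^{1-b}-(1-b)r)^+\big)^{1/(1-b)}\quad(b\ne1),\qquad\phi_r(x)=xe^{-r}\quad(b=1).
\]
This function is continuous. It is $C^1$ for $x>0$, with $\partial_r\phi=-\phi^b$ and $\partial_x\phi=(\phi/x)^b$.

We record two estimates, which also hold with $u$ and $v$ exchanged. The first is
\begin{equation}\label{eq:compare}
\phi_{t-r}(g)\le g_u(r)\quad\text{for }0\le r<t=t(\theta),\quad\theta\in[\theta_0,\theta_*].
\end{equation}
To prove it, put $Y(r'):=g_u(r)+\int_r^{r'}g_u^b$. By \eqref{eq:growth1}, $g_u\le Y$ and so $Y'\le Y^b$. Hence $r'\mapsto\phi_{r'-r}(Y(r'))$ is non-increasing. Since $g\le g_u(t-)\le Y(t)$, \eqref{eq:compare} follows. The second is
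\begin{equation}\label{eq:divided}
|g_v(r)^b-x^b|\le cN(r)\,|g_v(r)-x|\quad\text{for }0\le x\le g_u(r).
\end{equation}
For $b\ge1$ this is the mean value theorem. For $b<1$, concavity gives the bound $g_v(r)^{b-1}|g_v(r)-x|$ for every $x\ge0$.

We now transport $g$ and $h$ back to the common time $\tau:=\min\{t,s\}$, and define
\[
\hat g:=\phi_{t-\tau}(g),\qquad\hat h:=\phi_{s-\tau}(h),\qquad V:=K_p^2\,W+(\hat g-\hat h)^2 .
\]
These functions are continuous on $[\theta_0,\theta_*]$ and locally Lipschitz on $[\theta_0,\theta_*)$. By \eqref{eq:gdot}, the derivative of $\hat g$ is $\hat g^b(\dot\tau-\varrho g^{-1-b})$, and similarly for $\hat h$. Thus
\[
\frac{d}{d\theta}(\hat g-\hat h)^2=2(\hat g-\hat h)(\hat g^b-\hat h^b)\dot\tau+2\varrho(\hat g-\hat h)\Big(\frac{\hat h^b}{h^{1+b}}-\frac{\hat g^b}{g^{1+b}}\Big).
\]
The right side is symmetric in the two curves, so consider a parameter with $\tau=s$. Then $\hat h=h$ and $\hat g=kg$ for some $k\in[0,1]$. By Lemma~\ref{lem:elem}, the last term equals
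\[
\frac{2\varrho}{gh}(h-kg)(k^bh-g)\le K_p^2\,\frac{2\varrho}{gh}(g-h)^2 ,
\]
so in $\dot V$ it is absorbed by the last term of \eqref{eq:Wdot}. For a.e.\ parameter with $\dot\tau>0$, the time $\tau\in(0,T)$ is a continuity point of $g_u$ and $g_v$. There $\hat h=g_v(\tau)$, and $\hat g\le g_u(\tau)$: this is \eqref{eq:compare} if $t>\tau$, and an equality if $t=\tau$. So by \eqref{eq:divided} the first term is at most $2cN(\tau)\dot\tau(\hat g-\hat h)^2$. Since $W\ge0$, we conclude that
\[
\dot V\le\big(N(t)\dot t+N(s)\dot s+2cN(\tau)\dot\tau\big)V\quad\text{a.e.}
\]
At $\theta_0$ we have $V=K_p^2W+(g-h)^2\le K_p^2D$. Gronwall's lemma gives
\begin{equation}\label{eq:V}
\sqrt{V(\theta_*)}\le K_p\exp\Big(\int_0^TN+c\int_0^{\tau(\theta_*)}N\Big)\,d(u(0),v(0)).
\end{equation}

\medskip
\emph{Step 3: the end of the coupling.} From now on all functions of $\theta$ are evaluated at $\theta_*$, where $W\ge0$. If $\theta_*=\theta_1$, then $\hat g=g$ and $\hat h=h$. So $V\ge D=d^2(u(T),v(T))$, and \eqref{eq:V} proves the proposition.

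Let $\theta_*<\theta_1$. By symmetry we may assume that $s<T$. By \eqref{eq:sides}, the conditions defining $\theta_*$ would persist beyond $\theta_*$ if $t<T$. They would also persist if $g>0$ and $h-g<\sqrt D$. Hence $t=T$, and either $g=0$ or $h-g=\sqrt D$. In particular $\tau=s$ and $\hat h=h$. For $r\in[s,T]$ put
\[
G(r):=\phi_{T-r}(g),\qquad H(r):=\sqrt D+g+\int_s^rg_v^b .
\]
Then $G'=G^b$, and the triangle inequality gives $d(u(T),v(T))\le H(T)-G(T)$. Moreover,
\[
0\le H(s)-G(s)=\sqrt D+g-\hat g\le\sqrt V .
\]
Indeed, this quantity equals $\hat h-\hat g$ if $h-g=\sqrt D$, and equals $(W+(\hat h-\hat g)^2)^{1/2}$ if $g=0$.

Since $H(s)\ge h\ge g_v(s)$, \eqref{eq:growth1} for $v$ gives $H\ge g_v$ on $[s,T]$. By \eqref{eq:compare}, $G\le g_u$ on $[s,T)$. So \eqref{eq:divided} yields
\[
(H-G)'=g_v^b-G^b\le cN\,(g_v-G)^+\le cN\,(H-G)^+\quad\text{a.e.}
\]
Therefore $d(u(T),v(T))\le\sqrt V\exp(c\int_s^TN)$, and \eqref{eq:V} completes the proof.
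\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
In case (ii) we have $b\ge1$, so $1+c=q$. Also $N=\max\{g_u,g_v\}^{q-2}\le1+g_u^q+g_v^q$ is locally integrable.

Let $T:=\min\{T_u,T_v\}$. For $0<t_0<t<T$, the slopes at $t_0$ are finite by Lemma~\ref{lem:growth}, so Proposition~\ref{prop:key} applies on $[t_0,t]$. In case (i) we apply it with an arbitrary negative parameter in place of $\lambda$, and let this parameter tend to $0$. Now let $t_0\downarrow0$. By continuity we obtain both estimates for all $t\in[0,a)$ with $t\le T$.

It remains to treat $t>T$, say with $T=T_u$. By Lemma~\ref{lem:stop}, $u$ stays at a point $x$ with $\slope(x)=0$. Then $2f(x)-2f(v)\le|\lambda|d^2(v,x)$ by \eqref{eq:global}. So \eqref{eq:pevi} for $v$ and Gronwall's lemma give
\[
d(v(t),x)\le\exp\Big(|\lambda|\int_T^tg_v^{q-2}\Big)\,d(v(T),x)\quad\text{for }T\le t<T_v .
\]
After $T_v$ both curves are constant. This proves (i) and (ii). Optimality is shown in the next example.
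\end{proof}

\begin{ex}[Optimality of $K_p$]\label{ex:plane}
Identify $\R^2$ with $\mathbb C$ and put $\omega:=\sqrt{p-1}$, so that $2K_p=\omega+1/\omega$. For $\chi\in(0,\pi/2)$ let
\[
y:=\frac{e^{i\omega\chi}}{(\sin\chi)^{p-1}},\qquad w:=|y|^{q-2}y=\frac{e^{i\omega\chi}}{\sin\chi},\qquad\xi:=(K_p\sin\chi+i\cos\chi)e^{i\omega\chi}.
\]
Differentiation gives
\[
y'=|y|(-\omega^2\cot\chi+i\omega)e^{i\omega\chi},\qquad w'=\frac{-\cos\chi+i\omega\sin\chi}{\sin^2\chi}\,e^{i\omega\chi},
\]
and from these we obtain $\langle y',y\rangle<0$ and
\begin{equation}\label{eq:xi}
\xi'=\Big(K_p-\frac1\omega\Big)\sin^2\chi\;w'=\frac{\langle y',\xi\rangle}{\langle y',w\rangle}\,w' .
\end{equation}
We will realize a discretization of \eqref{eq:xi} as the difference of two $p$-curves.

Fix a small $\delta>0$, and let $\chi_0<\dots<\chi_n$ be the uniform partition of $[\delta,\pi/2-\delta]$. Put $y_j:=y(\chi_j)$, $w_j:=w(\chi_j)$ and $\nu_j:=y_{j-1}-y_j$. The norms $|y_j|$ are strictly decreasing. For large $n$, both $\langle\nu_j,w_j\rangle$ and $\langle\nu_j,w_{j-1}\rangle$ are positive.

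Given times $0=t_0<\dots<t_{n+1}$, let $u$ be the polygonal curve from $0$ with velocity $-w_j$ on $(t_j,t_{j+1})$. Choose affine functions $\ell_j$ with gradients $y_j$ such that $\ell_{j-1}(u(t_j))=\ell_j(u(t_j))$, and put $E:=\ell_j\circ u$ on $[t_j,t_{j+1}]$. For each $k$, the function $E-\ell_k\circ u$ vanishes on $[t_k,t_{k+1}]$ and has derivative $\langle y_k-y_j,w_j\rangle$ on $(t_j,t_{j+1})$. This derivative is negative for $j<k$, because $|y_k|<|y_j|$, and it is positive for $j=k+1$. Choosing the lengths $t_{j+1}-t_j$ successively small enough, we can therefore make $E-\ell_k\circ u$ positive outside $[t_k,t_{k+1}]$ for every $k$.

Let $f:=\max_k\ell_k$. Near a point of the $j$-th open segment of $u$ we have $f=\ell_j$, so $u$ is a $p$-curve. Near the corner $u(t_j)$ we have $f=\max\{\ell_{j-1},\ell_j\}$, and $u$ crosses the line $\{\ell_{j-1}=\ell_j\}$ transversally. Near the two endpoints $f$ is affine.

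Put $\xi_0:=\xi(\chi_0)$. For small $\eps>0$, consider the polygonal curve $v$ from $\eps\xi_0$ which uses the same velocities and turns on the same lines. By the above it is also a $p$-curve. On its $j$-th segment, $v(t)=u(t_j)-(t-t_j)w_j+\eps\xi_j$ for some vector $\xi_j$. The $j$-th turn occurs at time $t_j+\eps\langle\nu_j,\xi_{j-1}\rangle/\langle\nu_j,w_{j-1}\rangle$, and hence
\[
\xi_j=\xi_{j-1}+\frac{\langle\nu_j,\xi_{j-1}\rangle}{\langle\nu_j,w_{j-1}\rangle}(w_j-w_{j-1}).
\]
Up to an error $O(n^{-2}|\xi_{j-1}|)$, this is Euler's scheme for the linear equation $\xi'=\langle y',\xi\rangle w'/\langle y',w\rangle$ in \eqref{eq:xi}. So $\xi_n\to\xi(\pi/2-\delta)$ as $n\to\infty$. For $t\in(t_n,t_{n+1})$ and small $\eps$ we have
\[
\frac{|u(t)-v(t)|}{|u(0)-v(0)|}=\frac{|\xi_n|}{|\xi_0|}.
\]
This ratio tends to $K_p$ if we let $n\to\infty$ and then $\delta\downarrow0$. Hence $K_p$ is optimal in Theorem~\ref{thm:stab}(i).

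The rescaled function $\eta f(\cdot/\eta)$ has the $p$-curves $\eta u(\cdot/\eta)$ and $\eta v(\cdot/\eta)$, with the same slopes and the same ratio. As $\eta\downarrow0$, the exponential in Theorem~\ref{thm:stab}(ii) tends to $1$. So $K_p$ is optimal there as well.
\end{ex}

\begin{rem}\label{rem:rate}
The coefficient $q$ in Theorem~\ref{thm:stab}(ii) cannot be replaced by a number smaller than $q-1$. Take $f(x)=-x^2/2$ on $\R$, for which $\lambda=-1$. The positive $p$-curves solve $u'=u^{q-1}$, so $\partial u(t)/\partial u(0)=\exp\big((q-1)\int_0^tu^{q-2}\big)$. The integral equals $\log(u(t)/u(0))$ and can be arbitrarily large.
\end{rem}

\end{document}
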